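\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{te}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\p}[1]{\langle #1\rangle}

\begin{document}

\title{The 147 covariants of the binary form of degree 7 and the icosahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by hand that an explicit system of 147 transvectants minimally generates the algebra of covariants of the binary form of degree 7.
\end{abstract}

\maketitle

\section{Introduction}

Write $V_n$ for the $SL_2(\C)$-module of binary forms of degree $n$, and $C_n=\C[V_n\oplus\C^2]^{SL_2}$ for its algebra of covariants. This algebra is graded by the \emph{degree} in the coefficients of the form and by the \emph{order} in the variables $x,y$. An element of a graded algebra is \emph{reducible} if it is a sum of products of two nonconstant homogeneous elements. A \emph{complete system} is a minimal set of bihomogeneous generators of $C_n$. Its size $c_n$ and its degree-order distribution do not depend on the system.

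Gordan found $c_5=23$ and $c_6=26$, see \cite{GY}. For $n=7$ the table of Sylvester and Franklin \cite{SF} was too short, and von Gall's generating set \cite{Gall} was redundant. Dixmier and Lazard \cite{DL} showed that 30 invariants are needed. Bedratyuk \cite{Bed} gave a complete system with $c_7=147$; see also Cr\"oni's thesis \cite{Cr}. His proof takes from von Gall's memoir the degrees and orders in which generators can occur, and then settles them one by one by linear algebra in Maple. The later method of Lercier and Olive \cite{LO}, which reaches $n=9,10$, also combines Gordan's algorithm with machine computation.

Our purpose is to obtain a complete system of 147 covariants without a computer and without any earlier result on the septic. The septics $f$ whose quadratic covariant $l=\frac12(f,f)^6$ vanishes form the closure of the set of translates of one pencil, which is stable under the binary icosahedral group. This turns the problem modulo the coefficients of $l$ into the factorization of monomials in Klein's three invariants, and gives 29 generators (Section 3). Transvectants with powers of $l$ then give the 147 covariants (Section 4). The only numerical work is the evaluation of a few covariants at four septics. Our transvectants are a different choice of representatives from those printed in \cite{Bed}, which we do not examine.

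Several ingredients are classical. Working modulo $l$ and then transvecting with its powers is the last step of Gordan's algorithm \cite{GY,LO}. The pencil and the ring $B$ below come from the work of Gordan \cite{Gor} and Klein \cite{Kl} on the quintic equation, where generators of $B$ are built by transvection; see also \cite{Nash}. The localization in Lemma \ref{phi} is a variant of Cayley's device, which is used in \cite{Bed}.

\section{Preliminaries}

For symbolic forms $F=a_x^m$, $F'=b_x^{m'}$, the $i$-th transvectant is $(F,F')^i=(ab)^ia_x^{m-i}b_x^{m'-i}$. The Jacobian $(F,F')^1$ is written $(F,F')$. For nonzero forms of positive order it vanishes only if they have proportional powers. By Roberts' theorem, taking the coefficient of $x^m$ identifies covariants with semi-invariants. An element of degree $d$ and order $m$ has \emph{bidegree} $(d,m)$ and \emph{size} $d+m$. In our case $d\equiv m \pmod 2$, and we call the element \emph{even} or \emph{odd} accordingly.

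Let $f=\sum\binom7i a_ix^{7-i}y^i$ and $S=\C[a_0,\dots,a_7]$. Then $l=l_0x^2+l_1xy+l_2y^2$, where
\begin{align*}
l_0&=a_0a_6-6a_1a_5+15a_2a_4-10a_3^2,\\
l_1&=a_0a_7-5a_1a_6+9a_2a_5-5a_3a_4,\\
l_2&=a_1a_7-6a_2a_6+15a_3a_5-10a_4^2.
\end{align*}
Put $A=S/(l_0,l_1,l_2)$ and $\Lambda=A[x,y]^{SL_2}$. By complete reducibility $\Lambda$ is a quotient of $C_7$.

\begin{lm}\label{dom}
The ring $S$ is free over the polynomial ring $\C[l_0,l_1,l_2]$. The rings $A$ and $A/(a_0)$ are domains of dimensions $5$ and $4$.
\end{lm}

\begin{proof}
The equations $l_0=l_1=l_2=a_0=a_1=0$ define a set of dimension 3. Indeed, they determine $a_4,a_5,a_6$ if $a_2\ne0$, and force $a_3=a_4=0$ if $a_2=0$. So these five polynomials form a regular sequence, which gives freeness. It also shows that $A/(a_0)$ embeds in its localization at $a_1$, which is $\C[a_1^{\pm1},a_2,a_3,a_4]$. Since $a_0$ is a homogeneous nonzerodivisor, $A$ is a domain too.
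\end{proof}

Let $\Gamma\subset SL_2$ be the binary icosahedral group. We use the following standard facts \cite{Kl,McK,Nash}.
\begin{itemize}
\item $\Gamma$ is perfect, and $V_0,\dots,V_5$ are irreducible under $\Gamma$.
\item As a $\Gamma$-module, $V_7\cong P\oplus V_5$. Here $P$ is the twist of $V_1$ by an automorphism of $\Gamma$ whose square is inner. One has $P\not\cong V_1$ and $\operatorname{Sym}^2P\not\cong V_2$.
\item $K=\C[x,y]^\Gamma$ is generated by forms $\Phi_{12},\Phi_{20},\Phi_{30}$ of the indicated degrees, with the single relation $\Phi_{30}^2=\Phi_{20}^3+\Phi_{12}^5$.
\end{itemize}
Regard $P$ as a subspace of $V_7$ with basis $\psi_1,\psi_2$, so that $f=s\psi_1+t\psi_2$ on $P$. The forms $\psi_1,\psi_2$ are coprime, since their greatest common divisor lies in $K$. Put
\[
B=\C[P\oplus\C^2]^\Gamma=\C[s,t,x,y]^\Gamma,\qquad B_{d,m}\cong\operatorname{Hom}_\Gamma(\operatorname{Sym}^dP,V_m).
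\]
The facts above show that $B$ vanishes in sizes $1,\dots,5$, that $B_{1,5}=0$, and that $B_{1,7}=\C f$. Since $\Gamma$ is perfect, $B$ is factorial. Hence \emph{every nonconstant bihomogeneous element of $B$ of size at most $10$ is prime}. Twisting exchanges $P$ and $\C^2$, so $B$ has an automorphism $\theta$ with $\theta(B_{d,m})=B_{m,d}$.

\begin{lm}\label{emb}
Restriction to $P$ embeds $\Lambda$ in $B$, and $\Lambda\cap fB=f\Lambda$.
\end{lm}

\begin{proof}
The covariant $l$ vanishes on $P$ because $B_{2,2}=0$. The module $\mathfrak{sl}_2\cong V_2$ does not occur in $\operatorname{End}P\cong\C\oplus\operatorname{Sym}^2P$, so $\mathfrak{sl}_2\cdot P$ lies in the summand $V_5$. A general member of $P$ has distinct roots, and therefore an orbit of dimension 3. Thus $SL_2\cdot P$ has dimension 5 and is dense in $\operatorname{Spec}A$. This gives the embedding.

The subset of $SL_2\cdot P$ where $a_0=0$ is stable under a Borel subgroup and meets every orbit of $SL_2\cdot P$. So it has dimension 4 and is dense in $\operatorname{Spec}A/(a_0)$. If $F\in\Lambda\cap fB$, its leading coefficient vanishes on this subset. By Lemma \ref{dom} it is $a_0$ times a semi-invariant of $A$, so $F\in f\Lambda$.
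\end{proof}

Let $z$ be a variable of bidegree $(1,-7)$. Since $\Gamma$ acts on $P$ with determinant 1, the substitution $s=z\psi_2$, $t=-z\psi_1$ is equivariant. It parametrizes a dense part of the irreducible hypersurface $s\psi_1+t\psi_2=0$. So it defines a bigraded homomorphism
\[
\varphi:B\to K[z],\qquad \ker\varphi=fB.
\]
Put $X=\Phi_{12}z$, $Y=\Phi_{20}z^2$, $Z=\Phi_{30}z^3$. These have bidegrees $(1,5)$, $(2,6)$, $(3,9)$, and $Z^2=Y^3+X^5z$. The monomials
\[
X^aY^bZ^cz^\sigma,\qquad a,b\ge0,\quad c\in\{0,1\},\quad \sigma\in\mathbb Z,
\]
form a basis of $K[z^{\pm1}]$. Their bidegrees $(d,m)$ satisfy
\begin{equation}\label{dm}
d=a+2b+3c+\sigma,\qquad m-d=4a+4b+6c-8\sigma.
\end{equation}

\begin{lm}\label{phi}
If $F\in\Lambda$, or if $F\in B_{d,m}$ with $m\le d+6$, then all monomials of $\varphi(F)$ have $\sigma\ge0$.
\end{lm}

\begin{proof}
The second case follows from \eqref{dm}. For the first, put
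\[
h=(f,f)^2,\qquad \tau=(f,h),\qquad k=\tfrac12(f,f)^4,\qquad g=(f,k)^2.
\]
Suppose $l=0$, $a_0=0$ and $a_1\neq0$. A substitution $x\mapsto x+\lambda y$ makes $a_2=0$ and preserves leading coefficients. Then $a_5,a_6,a_7$ lie in $\C[a_1^{\pm1},a_3,a_4]$, and the leading coefficients of $h,\tau,k,g$ are nonzero multiples of $a_1^2$, $a_1^3$, $a_1a_3$, $a_1^2a_4$. Hence some $h^jF$ is congruent modulo $f$ to a polynomial in $h,\tau,k,g$. By their bidegrees, $\varphi$ sends these four forms to scalar multiples of $X^2,X^3,Y,Z$, and $\varphi(h)\ne0$ by Lemma \ref{emb}. So $X^{2j}\varphi(F)\in\C[X,Y,Z]$, and the claim follows.
\end{proof}

\section{Irreducible covariants modulo the coefficients of $l$}

We call the following 29 covariants \emph{basic}. The last column lists their degrees.
\[
\begin{array}{c|l|l}
\text{size}&\text{basic forms}&\text{degrees}\\\hline
6& r=(f,k)^5&3\\
8& f,\ k,\ e=(k,k)^4,\ q=(r,r)^2,\ \alpha=(e,r)^3&1,2,4,6,7\\
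10& p=(k,r)^2&5\\
12& h,\ g,\ w=(r,f),\ (r,k),\ (r,e),&2,3,4,5,7,\\
& \varepsilon=(e,e)^2,\ (r,q),\ v=(r,\alpha),\ I_{12}=(q,q)^2&8,9,10,12\\
14& (f,k),\ (k,e),\ (k,q),\ (e,\alpha),\ \beta=(q,\alpha)&3,6,8,11,13\\
18& \tau,\ (k,h),\ (e,v),\ (q,v),\ \gamma=(v,\alpha)&3,4,14,16,17\\
20& I_{20}=(\alpha,\beta)&20\\
24& (q,\gamma)&23\\
30& I_{30}=(\beta,\gamma)&30
\end{array}
\]
At $f=x^7+21x^2y^5$ we have $l=0$ and, up to nonzero factors,
\begin{equation}\label{val}
\begin{gathered}
k=y(x^5+y^5),\quad h=x^2y^3(2x^5-3y^5),\quad g=y^4(6x^5+y^5),\quad p=x^5-3y^5,\\
r=x^2y,\quad e=xy^3,\quad q=x^2,\quad \varepsilon=y^4,\quad v=xy,\quad \alpha=\gamma=y,\quad\beta=x.
\end{gathered}
\end{equation}
So none of the Jacobians in the table vanishes there, and neither does $(f,g)$. At $f=x^7+35x^4y^3+70xy^6$ we have $l=0$ and $r=-45(x^3-5y^3)$, whence $I_{12}\ne0$. Thus all basic forms are nonzero in $\Lambda$. In particular $\alpha$ spans $B_{7,1}$, and $\varphi'=\varphi\circ\theta$ has kernel $\alpha B$.

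The products of two or more basic forms that have size at most 18 are listed below. Here $F_n,F'_n$ run over the basic forms of size $n$.
\begin{equation}\label{prods}
\begin{array}{c|l|l}
\text{size}&\text{products}&\text{degrees}\\\hline
12&r^2&6\\
14&rF_8&4,5,7,9,10\\
16&F_8F'_8,\ rp&\text{distinct, except 8 for } e^2,\ kq,\ f\alpha,\ rp\\
18&rF_{12},\ r^3&5,6,\dots,13,15\\
18&pF_8&6,7,9,11,12
\end{array}
\end{equation}
Consequently \emph{no product of two or more basic forms has the bidegree of a basic form}. For the last three basic forms, one need only look at the basic forms of order at most 1.

Call a monomial $X^aY^bZ^cz^\sigma$ other than $X$ \emph{admissible} if $0\le d\le m$, that is, if
\[
-(a+2b+3c)\le\sigma\le\tfrac12(a+b+c).
\]
Since $B_{1,5}=0$, only admissible monomials occur in $\varphi(B_{d,m})$ when $m\ge d$.

\begin{lm}\label{mon}
\textup{(i)} An admissible monomial with $\sigma\ge0$ is a product of monomials from the list
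\begin{equation}\label{at1}
Y,\ X^2,\ XYz,\ X^3z,\ YZz,\ XZ;\qquad X^2z,\ Y^2z,\ Z,\ XZz,\ XY,\ X^3.
\end{equation}
For $\sigma<0$ it suffices to add
\begin{equation}\label{at2}
Xz^{-1},\ X^2z^{-1},\ Yz^{-1},\ Yz^{-2},\ Zz^{-1},\ Zz^{-2},\ Zz^{-3}.
\end{equation}

\textup{(ii)} An even admissible monomial of size at least $20$, other than $Y^4z^2$, $Yz^{-2}$ and $Zz^{-3}$, is a product of two nonconstant even admissible monomials. If it has $\sigma\ge0$, so do the two factors.
\end{lm}

\begin{proof}
(i) If $\sigma\ge0$, attach each $z$ to its own pair of letters. If $\sigma<0$, attach at most one $z^{-1}$ to each $X$, two to each $Y$ and three to $Z$, serving the letters $X$ first. Two or more unused letters $X$ can be grouped into squares and cubes. Suppose just one is unused. If $\sigma<0$, join it to an $Xz^{-1}$. If $\sigma\ge0$, take any other factor. If that factor is $Y$, $Z$ or $X^2z$, join $X$ to it. Otherwise it is a pair containing $Y$ or $Z$, and we exchange that letter for $X$.

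(ii) Let $\sigma\ge0$, and factor as in (i). The monomials \eqref{at1} have size at most 18; the first six are even and the last six odd. So we are done unless there are exactly two factors, both odd. If one is $XY$ or $X^3$, split off $Y$ or $X^2$ respectively. Otherwise the conditions on the size and on $c$ leave only
\[
Z\cdot Y^2z=Y\cdot YZz,\qquad XZz\cdot Y^2z=XYz\cdot YZz,\qquad (Y^2z)^2.
\]
Let $\sigma<0$. If $a>0$, split off $Xz^{-1}$. If $a=0$ and $b>0$, split off $Y$ when $d\ge2$, and $Yz^{-2}$ when $d=0$. If $a=b=0$, the monomial is $Zz^{-3}$.
\end{proof}

\begin{lm}\label{gen}
The basic forms minimally generate $\Lambda$. Moreover $\Lambda_{d,m}=B_{d,m}$ for $m\le d+6$.
\end{lm}

\begin{proof}
Let $\Lambda'$ be the algebra generated by the basic forms. We show by induction on the size $n$ that $\Lambda'$ contains $\Lambda$ and all $B_{d,m}$ with $m\le d+6$. Note that dividing an element with $d\ge m$ by $\alpha$, or an element with $m\le d+6$ by $f$, gives an element with $m\le d+6$.

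Consider basic forms of size at most $n$. None of them other than $f$ is divisible by $f$, and none with $d\ge m$ other than $\alpha$ is divisible by $\alpha$. Otherwise, by Lemma \ref{emb} and induction, it would share its bidegree with a product of basic forms.

The monomials \eqref{at1} have the bidegrees of the twelve basic forms other than $f$ with $m\ge d$. The monomials \eqref{at1} and \eqref{at2}, without $X^3=X^2z\cdot Xz^{-1}$, have the reversed bidegrees of the eighteen basic forms other than $\alpha$ with $d\ge m$. Each of these monomials is alone in its bidegree, as $\dim K_j\le1$ for $j<60$. So in sizes up to $n$ they are, up to nonzero scalars, the images of those basic forms under $\varphi$ and $\varphi'$ respectively. By Lemma \ref{mon}(i), every admissible monomial of size $n$ lies in $\varphi'(\Lambda')$, and it lies in $\varphi(\Lambda')$ if $\sigma\ge0$.

Now let $F\in B_{d,m}$ have size $n$. If $d\ge m$, we get $F\in\Lambda'+\alpha B_{d-7,m-1}$. If $d<m\le d+6$, Lemma \ref{phi} gives $F\in\Lambda'+fB_{d-1,m-7}$. If $d<m$ and $F\in\Lambda$, Lemmas \ref{emb} and \ref{phi} give $F\in\Lambda'+f\Lambda_{d-1,m-7}$. In each case $F\in\Lambda'$ by induction. Minimality follows from the remark after \eqref{prods}.
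\end{proof}

We record two consequences. First, $B$ has no even elements of size 4 or 6, and $k,e,q$ are prime. Therefore, for distinct $F,F'\in\{k,e,q\}$ and even $U,U'\in\Lambda$ of size 12 or 14,
\begin{equation}\label{cop}
FU+F'U'=0\quad\Longrightarrow\quad U=U'=0.
\end{equation}
Second, the maps $\varphi$ and $\varphi'$ give
\begin{align*}
\dim\Lambda_{d,m}&\le\dim\Lambda_{d-1,m-7}+\dim K_{7d+m}&&(d\le m),\\
\dim\Lambda_{d,m}&\le\dim\Lambda_{d-7,m-1}+\dim K_{d+7m}&&(d\ge m).
\end{align*}
In each of the following bidegrees the first term on the right is 1, by Lemma \ref{gen} and \eqref{prods}. Counting monomials in $K$, we obtain the stated bounds.
\begin{equation}\label{dim}
\begin{array}{c|l}
\dim\Lambda_{d,m}&(d,m)\\\hline
\le1&(3,17),\ (4,18),\ (6,16)\\
\le2&(d,20-d)\text{ for }4\le d\le16,\ d\ne10\\
\le2&(8,8),\ (8,14),\ (10,12),\ (23,3),\ (30,2)\\
\le3&(10,10)
\end{array}
\end{equation}

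We also need the even part of $\Lambda$. Let $\Pi$ be the set of the 14 products
\[
r^2,\ rf,\ r\alpha,\ f^2,\ \alpha^2,\ pf,\ p\alpha,\ rg,\ r(r,k),\ r(r,e),\ r(r,q),\ \alpha(e,\alpha),\ \alpha\beta,\ \alpha\gamma.
\]

\begin{lm}\label{even}
The even part of $\Lambda$ is generated by the even basic forms, the set $\Pi$, and the three products $fg$, $f(f,k)$, $f\tau$.
\end{lm}

\begin{proof}
Say that an element \emph{splits} if it is reducible in the even part. The following pairs are independent: the first because $k$ is prime, the last because $(q,v)\ne0$, and the others by \eqref{cop}.
\[
\begin{array}{llll}
(8,8):\ e^2,\ kq\quad&(6,14):\ kw,\ eh\quad&(8,12):\ ew,\ qh\quad&(12,8):\ e\varepsilon,\ qr^2\\
(14,6):\ ev,\ q\varepsilon\quad&(16,4):\ eI_{12},\ qv\quad&(30,2):\ qI_{12}^2,\ vI_{20}&
\end{array}
\]
In bidegree $(10,10)$ the products $k\varepsilon$, $er^2$, $qw$ are independent: only the first survives at $x=0$ in \eqref{val}, and \eqref{cop} applies to the other two. By \eqref{dim}, everything in these eight bidegrees splits.

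The even part is generated by the even basic forms and the products of two odd ones. In sizes up to 18 these products lie in $\Pi$ or have bidegree $(8,8)$.

Let $F\in\Lambda_{d,m}$ be even, of size at least 20. We may assume that $(d,m)$ is not $(10,10)$, $(20,0)$ or $(30,0)$. This excludes the three exceptions of Lemma \ref{mon}(ii). Apply that lemma to $\varphi(F)$ if $m\ge d$, and to $\varphi'(F)$ if $d>m$. The factors lift to $\Lambda$, as shown in the proof of Lemma \ref{gen}. Hence, modulo elements that split, $F$ lies in $f\Lambda$ if $m\ge d$, and in $\alpha\Lambda$ if $d>m$. An odd product of basic forms is an odd basic form times an even element, so we may assume that the cofactor of $f$ or $\alpha$ is basic. Outside the eight bidegrees above, this leaves $fg$, $f(f,k)$, $f\tau$ for $m\ge d$, and $\alpha(e,\alpha)$, $\alpha\beta$, $\alpha\gamma$ for $d>m$.
\end{proof}

\section{The complete system}

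Put $I_4=(l,l)^2$ and $D=C_7/(l,I_4)$. Here we divide by the two covariants, and no longer by the coefficients of $l$. For a covariant $F$ and $0\le i\le\ord F$, put
\[
F\p{i}=\bigl(F,\,l^{\lceil i/2\rceil}\bigr)^i.
\]
If $F$ has bidegree $(d,m)$, then $F\p i$ has bidegree $(d+i,m-i)$ for even $i$, and $(d+i+1,m-i+1)$ for odd $i$. Let $\Sigma$ consist of the following 145 covariants:
\begin{enumerate}
\item[(a)] the 93 covariants $F\p i$ with $F$ basic and $i$ even;
\item[(b)] the 33 covariants $F\p i$ with $i$ odd and $F$ one of
\[
r,\ f,\ k,\ e,\ q,\ \alpha,\ p,\ h,\ g,\ \varepsilon,\ v,\ (e,\alpha),\ \beta,\ \gamma;
\]
\item[(c)] the 5 covariants $w\p7$, $(r,k)\p7$, $(r,e)\p5$, $(r,q)\p3$, $(f,k)\p{11}$;
\item[(d)] the 14 invariants $F\p{\ord F}$ with $F\in\Pi$.
\end{enumerate}
We shall show that $\Sigma$ minimally generates $D$.

\subsection{A basis of $D$}

Choose a basis $\mathcal B$ of $\Lambda$ consisting of monomials in the basic forms. We require it to contain the basic forms, the set $\Pi$, and all monomials of size at most 18 except $f\alpha$ and $rp$. This is possible by \eqref{prods}, because $k\nmid e^2$ and $r\nmid pF_8$. Regard the members of $\mathcal B$ as elements of $C_7$. Their coefficients form a basis of $A$, and hence a basis of $S$ over $\C[l_0,l_1,l_2]$.

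Let $u=(u_1,u_2)$ be a second vector variable, counted as of degree 1. Put $\delta=u_1y-u_2x$ and
\[
\widetilde S=S[u_1,u_2]/(\text{coefficients of }l-\delta^2),\qquad R=\widetilde S[x,y]^{SL_2}.
\]
The same coefficients form a basis of $\widetilde S$ over $\C[u_1,u_2]$. For $F=a_x^m$ write $F^{[i]}=a_u^ia_x^{m-i}$. By the Clebsch--Gordan formula, $R$ has the basis $\delta^jF^{[i]}$, where $F\in\mathcal B$, $0\le i\le\ord F$ and $j\ge0$.

The part of $\widetilde S$ fixed by $u\mapsto-u$ is $S/(I_4)$, so the fixed part of $R$ is $C_7/(I_4)$. In this ring $l=\delta^2$, and $F\p i$ equals $F^{[i]}$ for even $i$ and $\delta F^{[i]}$ for odd $i$. Therefore
\begin{center}
\emph{the elements $F\p i$ with $F\in\mathcal B$ form a basis of $D$.}
\end{center}
In orders 0 and 1 there are no multiples of $l$, so there we may regard $D$ as a subspace of $R$.

An element of degree $d$ has \emph{level} at most $\lambda$ if it lies in $(u_1,u_2)^{d-\lambda}\widetilde S[x,y]$. Equivalently, it involves only basis elements with $\deg F\le\lambda$. Levels pass to $D$, and bounds on levels add under multiplication. If a covariant $F$ vanishes in $\Lambda$, then $F\p i$ has level less than $\deg F$. The $u$-adic associated graded ring of $\widetilde S$ is $A[u_1,u_2]$, so $R$ is a domain.

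Write $\widehat F=F^{[\ord F]}=F(u)$. A nonzero homogeneous element of $R$ of order 0 is a combination of the $\widehat F$ with $F\in\mathcal B$. Its terms of highest level define its \emph{top form} in $\Lambda$. Top forms are multiplicative.

Let $F=a_x^m$ and $F'=b_x^{m'}$. In $D$ we have
\begin{equation}\label{mult}
F\p i\,F'\p j=
\begin{cases}
(FF')\p{i+j}+\dfrac{im'-jm}{m+m'}\,(F,F')\p{i+j-1},& i,j\text{ even},\\[2mm]
(FF')\p{i+j},& i+j\text{ odd},\\
0,& i,j\text{ odd},
\end{cases}
\end{equation}
where the Jacobian term is omitted if $im'=jm$. To see this, fix $i+j$. Since $a_ub_x-a_xb_u=(ab)\delta$, the products $F^{[i]}F'^{[j]}$ form, modulo $\delta^2$, an arithmetic progression in $i$ with difference $\delta(F,F')^{[i+j-1]}$. Their average with weights $\binom mi\binom{m'}j$ is $(FF')^{[i+j]}$, and the average of $i$ is $(i+j)m/(m+m')$. This gives \eqref{mult}.

\subsection{Four reductions}

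\begin{lm}\label{four}
The elements $(fg)\p{16}$, $(f(f,k))\p{18}$, $\tau\p{15}$ and $(f\tau)\p{22}$ are reducible in $D$.
\end{lm}

\begin{proof}
We use two septics. In the table, $(c_0,\dots,c_m)$ stands for $\sum\binom mic_ix^{m-i}y^i$.
\[
\begin{array}{c|c|c}
&\text{first septic}&\text{second septic}\\\hline
f&(1,0,-1,0,-3,12,-45,108)&(1,0,-1,1,-3,11,-35,84)\\
l&-360\,y^2&-135\,y^2\\
k&6\,(0,1,-2,3,0,-15,-18)&\frac92(0,1,-2,3,-2,-5,6)\\
r&-360\,(1,0,1,0)&-\frac{135}2(2,-1,2,-1)
\end{array}
\]
Each gives a point of $\operatorname{Spec}\widetilde S$ with $u_1\neq0$ and $u_2=0$. At this point $\widehat F$ vanishes exactly when the leading coefficient of $F$ does. At both points $\hat k=\hat e=0$ and $\hat f\hat r\ne0$. At the first, $\hat w=0$ and $\hat h\hat q\neq0$. At the second, $\hat w\ne0$.

\emph{Invariants of degrees $20$ and $22$.} Recall that $\Lambda_{d,m}=0$ for $m>7d$. By \eqref{dim}, the invariants in $D$ of degree 20 and level at most 8 form a space of dimension at most 6. So do those of degree 22 and level at most 10. These two spaces contain the reducible elements $\widehat F$ for, respectively,
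\begin{align*}
F&=kh,\ kw,\ kr^2,\ eh,\ ew,\ qh;\\
F&=k\,rf,\ k(k,e),\ k(k,q),\ e\,rf,\ e(k,e),\ q\,rf.
\end{align*}
In a linear relation within either row, the first point shows that the last term is absent. The relation then reads $\hat kU+\hat eU'=0$, and \eqref{cop} applied to top forms gives $U=U'=0$. So each row is independent and spans its space. This proves the first two claims.

\emph{Bidegree $(19,1)$.} Here the basis elements of level at most 7 come from the spaces $\Lambda_{d,20-d}$ and $\Lambda_{d,18-d}$ with $d=3,5,7$. By \eqref{dim} and \eqref{prods} there are at most $(1+2+2)+(1+1+2)=9$ of them, and $\tau\p{15}$ is one. Their span contains the reducible elements
\begin{equation}\label{nine}
\hat k\,L+\lambda\,\hat e\,g^{[8]}+U f^{[6]}+U'\,\hat r\delta,
\end{equation}
where $\lambda\in\C$ and
\[
L\in\operatorname{span}\{g\p8,(r,k)\p6,p\p5\},\qquad U\in\operatorname{span}\{\hat h,\hat w,\hat r^2\},\qquad U'\in\operatorname{span}\{\hat h,\hat w\}.
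\]
There are nine parameters, so it suffices to show that \eqref{nine} vanishes only trivially. Suppose it vanishes. Taking the Jacobian in $x,y$ with the linear form $f^{[6]}$ gives
\[
\hat k\,(f^{[6]},L)+\lambda\,\hat e\,\widehat{(f,g)}+U'\hat r\hat f=0.
\]
Thus $U'$ vanishes at both points, so $U'=0$. If $\lambda\neq0$, top forms show that $k$ divides $(f,g)$ in $B$. This is impossible, since $(f,g)\ne0$ and $B_{2,8}=\Lambda_{2,8}=0$. So $\lambda=0$. Now put $(x,y)=u$ in \eqref{nine}. If $U\ne0$, then $k$ divides its top form, with a quotient of size 4, which is again impossible. So $U=0$, and then $L=0$.

\emph{The invariant of degree $26$.} We now have $\hat\tau\delta=\sum U_jL_j$, with nonconstant invariants $U_j$ and linear covariants $L_j$ in $D$. The Jacobian with $f^{[6]}=f\p6$ gives $\hat f\hat\tau=\sum U_j\,(f\p6,L_j)$.
\end{proof}

\subsection{The set $\Sigma$ generates $D$}

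Let $D'$ be the span of $\Sigma$ and the reducible elements. We show that $F\p i\in D'$ for every nonconstant bihomogeneous covariant $F$, by induction on $\deg F$. By the induction hypothesis we may ignore terms of lower level. So only the class of $F$ in $\Lambda$ matters, and we may take $F$ to be a monomial in the basic forms.

\emph{Odd $i$.} If $F$ is not basic, then $F\p i$ is reducible by the second line of \eqref{mult}. Next, $(F',F'')\p i$ is reducible whenever $i+1$ can be written in two ways as $i'+i''$ with even $i'\le\ord F'$ and $i''\le\ord F''$: subtract the two instances of \eqref{mult}. This disposes of all odd $i$ for
\[
(k,e),\ (k,q),\ (k,h),\ (e,v),\ (q,v),
\]
and of all but the largest odd $i$ for $w$, $(r,k)$, $(r,e)$, $(r,q)$, $(f,k)$ and $\tau$. Outside (b) and (c), only $\tau\p{15}$ and $(q,\gamma)\p1$ remain. The first is covered by Lemma \ref{four}. For the second, \eqref{mult} gives
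\[
q\p2\,\gamma=(q\gamma)\p2+\tfrac23(q,\gamma)\p1.
\]
The products $I_{12}(e,\alpha)$ and $I_{20}r$ are independent, as only the first vanishes in \eqref{val}. By \eqref{dim} they span $\Lambda_{23,3}$, which contains $q\gamma$. So $(q\gamma)\p2$ is reducible up to terms of lower level, and $(q,\gamma)\p1\in D'$.

\emph{Even $i$.} Basic forms are covered by (a). Let $F=F'F''$ with nonconstant factors. If $i<\ord F$, or if both factors are even, then $i=i'+i''$ with even $i'\le\ord F'$ and $i''\le\ord F''$. In this case $F\p i\in D'$ by \eqref{mult} and the case of odd $i$. For $i=\ord F$, Lemma \ref{even} now leaves only (d) and the three invariants of Lemma \ref{four}.

Thus $\Sigma$ generates $D$.

\subsection{The set $\Sigma$ is minimal}

The members of $\Sigma$ are distinct elements of our basis of $D$. We must show that no nonzero combination of them, of a fixed bidegree, is reducible. Let $N$ be the span of the basis elements $F\p i$ with odd $i$. There are no products in sizes below 12.

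\emph{Sizes $12$ and $14$.} The products are $(r^2)\p n$ with $n$ odd, which are basis elements outside $\Sigma$, and $r\p iF\p j$ with $i,j$ even and $F\in\{r,f,k,e,q,\alpha\}$. Fix $F$ and $n=i+j$. The corresponding products involve only the basis elements $(rF)\p n$ and $(r,F)\p{n-1}$, and no other products involve these. The first occurs with coefficient 1 and is not in $\Sigma$, since $n<\ord(rF)$. The second is in $\Sigma$ only for the largest $n$, when there is just one product. The claim follows.

\emph{Size $16$.} In order 0 the products come from the six quadratic monomials in $k,e,q$, and are basis elements outside $\Sigma$. The members of $\Sigma$ of positive order lie in $N$. Three have order 1, and the fourth, $(e,\alpha)\p1$, has order 3 and level 11.

With $F\in\{k,e,q\}$, the products of odd order are of two kinds. Those of the first kind are $(rF)\p n$ with $n$ odd; these are basis elements outside $\Sigma$, of level at most 9. Those of the second kind are $F'\p iF\p j$ with $F'\in\{f,\alpha\}$ and $i,j$ even; modulo $N$ these are the basis elements $(F'F)\p{i+j}$. In a combination that lies in $N$, the second kind can enter only through differences of products with the same $F$ and $F'$. In order 1 there are no such differences. In order 3 they have $F'=f$, and hence level at most 7. The claim follows in both orders.

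\emph{Size $18$.} There are no products of order 0, because $D$ has no invariants of degree 2, 4, 6 or 10. In positive order, a product is congruent modulo $N$ to zero or to a basis element $F\p i$ with $F$ not basic. The members of $\Sigma$ of positive order have $F$ basic and $i$ even.

\emph{Sizes at least $20$.} Seven members of $\Sigma$ remain. Each of $I_{20}$, $(q,\gamma)$, $I_{30}$ is the only member in its bidegree, and is irreducible even in the quotient $\Lambda$ of $D$.

The invariants of $D$ of degrees $8,12,14,18$ have levels at most $6,12,10,16$ respectively. So reducible invariants of degrees 22 and 26 have levels at most 16 and 22. The members of $\Sigma$ have levels 18 and 20 in degree 22, and level 24 in degree 26.

The last member is $\gamma\p1\in N$, of bidegree $(19,1)$ and level 17. A product in this bidegree is an invariant of degree 8, 12 or 14 times a linear covariant of degree 11, 7 or 5. The linear covariants of degrees 11 and 5 have levels at most 9 and 3, and those of degree 7 are spanned by $f\p6$, $r\p3$ and $\alpha$. So all products of basis elements have level at most 15, except $I_{12}\,\alpha$ and $v\p2\,\alpha$. Modulo $N$ these two have exact levels 19 and 17. Hence a reducible element of $N$ in this bidegree has level at most 15, and $\gamma\p1$ is irreducible.

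\medskip
Thus $\Sigma$ minimally generates $D$. The covariants $l$ and $I_4$ are nonzero, of different bidegrees, and of size 4, while all members of $\Sigma$ have size at least 6. So neither of them can be omitted, and we have proved the following.

\begin{te}
The covariants $l$ and $I_4$, together with the $145$ transvectants \textup{(a)--(d)}, form a complete system of covariants of the binary form of degree $7$. In particular, $c_7=147$.
\end{te}

\section{Appendix}

The degree-order distribution is read off from the theorem. An entry $d^{\,j}$ stands for $j$ generators of degree $d$. The numbers agree with those computed in Sections 3 and 4 of \cite{Bed}.
\[
\begin{array}{c|l|c}
\text{order}&\text{degrees}&\text{total}\\\hline
0&4,\ 8^3,\ 12^6,\ 14^4,\ 16^2,\ 18^9,\ 20,\ 22^2,\ 26,\ 30&30\\
1&5,\ 7^3,\ 9^3,\ 11^5,\ 13^7,\ 15^3,\ 17^2,\ 19,\ 23&26\\
2&2,\ 6^3,\ 8^3,\ 10^4,\ 12^6,\ 16^3&20\\
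3&3,\ 5^2,\ 7^2,\ 9^5,\ 11^3,\ 13,\ 15&15\\
4&4^2,\ 6^2,\ 8^3,\ 10^4,\ 14^2&13\\
5&3,\ 5^2,\ 7^4,\ 9^2,\ 13&10\\
6&2,\ 4,\ 6^2,\ 8^3,\ 12&8\\
7&1,\ 3,\ 5^2,\ 7^2,\ 11&7\\
8&4^2,\ 6^2,\ 10&5\\
9&3,\ 5^2,\ 9&4\\
10&2,\ 4,\ 8&3\\
11&3,\ 7&2\\
12&6&1\\
13&5&1\\
14&4&1\\
15&3&1
\end{array}
\]

\end{document}
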